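\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{expl}[para]{Example}
\newtheorem{remark}[para]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{prop}[para]{Proposition}
\newtheorem{lem}[para]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\ux}{\underline{x}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Cohomology and singularities of special cycles]{On the cohomology and the singularities of special cycles on unitary Shimura varieties}
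\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the reduced locus $Z$ of an arbitrary intersection of Kudla-Rapoport cycles on the Rapoport-Zink space for $GU(1,n-1)$ at an odd inert prime. Vandenbergen proved that $Z$ is connected. We determine its integral $\ell$-adic cohomology in every degree, by paving $Z$ with explicit Artin-Schreier covers of affine spaces. The group $H^i(Z,\Z_\ell)$ is torsion free, and Frobenius acts on it by $(-p)^i$. For cycles of full rank we give a closed formula for all Betti numbers in terms of the fundamental matrix. We also compute all complete local rings of $Z$, and deduce that $Z$ is a local complete intersection and is connected in codimension one.
\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Motivation.} Let $p$ be an odd prime and let $\cN=\cN(1,n-1)$ be the moduli space of unitary $p$-divisible groups studied by Vollaard and Wedhorn in \cite{voll}, \cite{vw}. Kudla and Rapoport \cite{kr} attach to a tuple $\ux=(x_1,\dots,x_m)$ of special homomorphisms a special cycle $\cZ(\ux)\subseteq\cN$. For $m=n$ and nonsingular fundamental matrix, they read off from this matrix the dimension of $\cZ(\ux)_\red$ and a criterion for its irreducibility. They conjectured that $\cZ(\ux)_\red$ is connected, and that the intersection number of the $\cZ(x_i)$ is the derivative of a representation density. Li and Zhang \cite{lz} proved the second statement. The first is the main theorem of Vandenbergen (\cite{van}, Thm.\ 1.4), who treats every $m$. Extending Terstiege's work \cite{ter} for $n=3$, he also gives an algorithm which lists the Bruhat-Tits strata in $\cZ(\ux)_\red$.

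Connectedness determines the cohomology in degree zero. The higher cohomology with $\overline{\Q}_\ell$-coefficients is known when the cycle is irreducible, hence a single closed stratum. It was computed by Muller \cite{mu} from the results of Lusztig \cite{lu}; see also Cheng \cite{ch}. On the local side, Vollaard and Wedhorn show that $\cN_\red$ is a local complete intersection (\cite{vw}, Cor.\ C), but this property does not pass to arbitrary unions of strata. The purpose of this paper is to determine the cohomology and the singularities of $\cZ(\ux)_\red$ for every $\ux$.

\medskip
\noindent\textbf{Main results.} Put $\F=\overline{\F}_p$. We view special homomorphisms as vectors in an $n$-dimensional hermitian space $(C,h)$ over $\Q_{p^2}$. The closed Bruhat-Tits strata $\cN_\Lambda$ are smooth projective varieties, of dimension $d(\Lambda)$, indexed by certain lattices $\Lambda\subset C$ called vertices (see Section 2). Let $\ux\in C^m$ be any tuple whose fundamental matrix $T(\ux)=(h(x_i,x_j))$ has integral entries. This is the condition for the cycle to be nonempty, and we allow $T(\ux)$ to be singular. We write
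\[ Z:=\cZ(\ux)_\red,\qquad \cS(\ux):=\{\Lambda\mid \cN_\Lambda\subseteq Z\}. \]
The set $\cS(\ux)$ is a simplicial complex, whose simplices are the chains of lattices. The scheme $Z$ is defined over $\F_{p^2}$. The Frobenius on its cohomology will always be the geometric Frobenius over this field.

For a matrix $\beta$, let $\beta^*$ be the transpose of $\beta$ with all entries raised to the $p$-th power. We set
\[ \Omega_d:=\{(\alpha,\beta)\in\A^d\times\mathrm{Mat}_{d\times d}\mid \beta+\beta^*=\alpha\alpha^*\}. \]
This is a finite \'etale cover of $\A^d$. Thus $\Omega_0$ is a point, and $\Omega_1$ is the affine hermitian curve.

\begin{thm}\label{paving}
The scheme $Z$ is the union of a finite or infinite chain $Z_0\subset Z_1\subset\cdots$ of closed projective subvarieties, such that $Z_0$ is a point and $Z_k\setminus Z_{k-1}\cong\Omega_{d_k}$ with $d_k\geq1$ for all $k\geq 1$. These subvarieties and isomorphisms are defined over $\F_{p^2}$.
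\end{thm}

Put $d_0=0$. Fix a prime $\ell\neq p$ and write $H^i(-)=\varprojlim_sH^i_{\textnormal{\'et}}(-,\Z/\ell^s)$. Our main theorem is the following. The case $i=0$ of (1) is Vandenbergen's theorem, which is not used in the proof.

\begin{thm}\label{main}
Let $i\geq0$.
\begin{enumerate}
\item There is an isomorphism $H^i(Z)\cong\prod_{k\geq0}H^i_c(\Omega_{d_k})$. This group is torsion free, and Frobenius acts on it as the scalar $(-p)^i$.
\item Restriction induces an isomorphism $H^i(Z)\cong\varprojlim_{\Lambda\in\cS(\ux)}H^i(\cN_\Lambda)$.
\item For every further tuple $\underline y$, the map $H^i(Z)\to H^i(\cZ(\ux,\underline y)_\red)$ is surjective.
\item The simplicial complex $\cS(\ux)$ is contractible.
\end{enumerate}
\end{thm}

Now suppose that $m=n$ and that $T(\ux)$ is nonsingular, so that $Z$ is projective. Let $p^{a_1},\dots,p^{a_n}$ be the elementary divisors of $T(\ux)$. For $k\geq1$ put
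\[ n_k:=\#\{i\mid a_i\geq k,\ a_i\equiv k\ (2)\},\qquad \nu_k:=\lfloor n_k/2\rfloor+\lfloor n_{k+1}/2\rfloor, \]
and let $\varepsilon_k\in\{0,1\}$ be the parity of $n_k$. We write $\gb{d}{k}$ for the number of $k$-dimensional subspaces of $\F_{p^2}^d$, and set
\[ \omega_d(X):=\sum_{k=0}^d\gb{d}{k}\Big(\prod_{i=1}^kp^i\big(p^i+(-1)^i\big)\Big)X^{2d-k}. \]

\begin{thm}\label{betti}
In this situation, the Betti numbers $b_i=\operatorname{rk}H^i(Z)$ are given by
\[ \sum_ib_iX^i=\sum_{\Lambda\in\cS(\ux)}\ \prod_{i=1}^{2d(\Lambda)}\big(X+(-p)^i\big)=\sum_jc_j\,\omega_j(X), \]
where $c_j=\#\{k\mid d_k=j\}$. Moreover,
\begin{equation}\label{closed}
c_j=\sum_{\mu}\ \prod_{k\geq1}p^{\mu_{k+1}(\mu_{k+1}+2\nu_k-2\mu_k+2\varepsilon_{k+1})}\gb{\nu_k-\mu_{k+1}}{\mu_k-\mu_{k+1}},
\end{equation}
the sum being over all sequences of integers $j=\mu_1\geq\mu_2\geq\cdots\geq0$ with $\mu_k\leq\nu_k$ for all $k$.
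\end{thm}

So the zeta function of $Z$ and the number of its irreducible components are explicit functions of the fundamental matrix.

Our last result strengthens connectedness in a second way. Let $\cA_r\subseteq\A^r$ be the reduced union of the linear subspaces spanned by the totally isotropic subspaces of the standard hermitian space $\F_{p^2}^r$.

\begin{thm}\label{lci}
Let $\ux$ be again arbitrary, and let $\rho$ be the rank of $T(\ux)$ modulo $p$. For every $z\in Z(\F)$ there is a $k\geq0$ such that the completion of $Z$ at $z$ is isomorphic to the completion of $\A^k\times\cA_{n-1-\rho-2k}$ at the origin. The scheme $Z$ is a local complete intersection. It remains connected after the removal of any closed subset of codimension at least two.
\end{thm}

The bound on the codimension is optimal whenever $Z$ is reducible.

We obtain the paving by measuring the position of a point relative to one fixed superspecial point of $Z$. The use of relative positions with respect to rational lattices goes back to Chen and Viehmann \cite{cv}. The passage from a paving to purity is familiar from affine Springer fibres \cite{gkm}. What makes the method work here is that the relevant intersections are automatically rational (Lemma \ref{rational}), and that the resulting cells are compatible with all special cycles through the fixed point (Lemma \ref{plus}). The first fact depends on the signature and on the level, and we make no claim about other signatures or levels.

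\medskip
\noindent\textbf{Structure.} Section 2 collects the facts that we need from \cite{voll}, \cite{vw} and \cite{kr}. Section 3 finds $\Omega_d$ inside a closed stratum and computes its cohomology. Thms.\ \ref{paving}, \ref{main}, \ref{betti} and \ref{lci} are proved in Sections 4, 5, 6 and 7, respectively.

\section{Bruhat-Tits strata and special cycles}

In this section, we fix notation, mostly that of \cite{van}, and state the known results on which we rely. ``Isotropic subspace'' always means totally isotropic subspace.

\begin{para}\label{finite}
Let $(V,h)$ be a non-degenerate hermitian space over $\F_{p^2}$. We extend $h$ to $V_\F=V\otimes\F$, linearly in the first and $p$-linearly in the second variable. Let $\tau$ be the $p^2$-linear bijection of $V_\F$ fixing $V$. Then
\[ h(\tau x,y)=h(y,x)^p. \]
For $U\subseteq V_\F$ put $U^\perp=\{x\mid h(x,U)=0\}$, so that $U^{\perp\perp}=\tau U$. A subspace is \emph{rational}, that is, defined over $\F_{p^2}$, if and only if it is $\tau$-stable. If $\dim V=2d+1$, we let $Y(V)$ be the variety of $(d+1)$-dimensional subspaces $U$ with $U^\perp\subset U$.
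\end{para}

\begin{para}\label{points}
Put $O=\Z_{p^2}$ and $W=W(\F)$, with Frobenius $\sigma$. The covariant isocrystal $N=N_0\oplus N_1$ of the framing object of $\cN$ has a Frobenius $F$ of degree one and an alternating form with $\langle Fx,Fy\rangle=p\langle x,y\rangle^\sigma$. Put $\tau=p^{-1}F^2$ and $C=N_0^{\tau=1}$. For a fixed $\delta\in O^\times$ with $\delta^\sigma=-\delta$, let
\[ h(x,y)=p^{-1}\delta^{-1}\langle x,Fy\rangle\qquad(x,y\in N_0). \]
Then $N_0=C\otimes_OW$, and $h$ is a hermitian form on $C$ whose determinant has odd valuation. For a $W$-lattice $A\subset N_0$ put $A^\sharp=\{x\mid h(x,A)\subseteq W\}$, so that $A^{\sharp\sharp}=\tau A$. Duals of $O$-lattices in $C$ are defined in the same way.

As in \cite{van}, the quasi-isogenies parametrized by $\cN$ have height zero. By \cite{voll}, $\cN(\F)$ is the set of lattices $A$ with $pA\subseteq A^\sharp\subset A$ and $A/A^\sharp$ of length one. The Dieudonn\'e module of this point is $M=M_0\oplus M_1$ with $M_0=A$ and $M_1=F^{-1}A^\sharp$. The scheme $\cN_\red$ is locally of finite type. It has a model over $\F_{p^2}$ whose Frobenius is $A\mapsto\tau A$.
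\end{para}

\begin{para}\label{strata}
A \emph{vertex} is an $O$-lattice $\Lambda\subset C$ with $p\Lambda\subseteq\Lambda^\sharp\subseteq\Lambda$. The forms $ph$ and $h$ make
\[ V_\Lambda:=\Lambda/\Lambda^\sharp\qquad\text{and}\qquad V'_\Lambda:=\Lambda^\sharp/p\Lambda \]
into non-degenerate hermitian spaces. The dimension of $V_\Lambda$ is an odd number $2d(\Lambda)+1$. The vertices $\Lambda'\subseteq\Lambda$ correspond bijectively to the isotropic subspaces $\Lambda'^\sharp/\Lambda^\sharp$ of $V_\Lambda$. The vertices $\Lambda'\supseteq\Lambda$ correspond bijectively to the isotropic subspaces $p\Lambda'/p\Lambda$ of $V'_\Lambda$.

We use the following results of \cite{voll} and \cite{vw} (see Thms.\ A, B and Cor.\ C of the latter).
\begin{enumerate}
\item The points $A\subseteq\Lambda_W:=\Lambda\otimes_OW$ form a smooth irreducible projective subvariety $\cN_\Lambda$ of dimension $d(\Lambda)$. The map $A\mapsto A/\Lambda_W^\sharp$ comes from an isomorphism $\cN_\Lambda\cong Y(V_\Lambda)$ over $\F_{p^2}$.
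\item For $A\in\cN(\F)$ one has $\sum_i\tau^iA=\Lambda(A)_W$ for a vertex $\Lambda(A)$. The points with $\Lambda(A)=\Lambda$ form a dense open subvariety $\cN^\circ_\Lambda$ of $\cN_\Lambda$.
\item The irreducible components of $\cN_\red$ are the $\cN_\Lambda$ with $d(\Lambda)=\lfloor(n-1)/2\rfloor$.
\end{enumerate}
\end{para}

\begin{para}\label{cycles}
A special homomorphism is a quasi-homomorphism to the framing object from the $p$-divisible group $\overline{\mathbb Y}$ of signature $(0,1)$. The cycle $\cZ(\ux)$ is the closed formal subscheme over which all $x_i$ lift to homomorphisms. By \cite{kr}, Sect.\ 3, evaluation at a generator of the degree zero part of the Dieudonn\'e module of $\overline{\mathbb Y}$ identifies the special homomorphisms with $C$, and
\[ \cZ(\ux)(\F)=\{A\mid L\subset A^\sharp\},\qquad L:=Ox_1+\dots+Ox_m. \]
As $\tau$ fixes $L$, this condition is equivalent to $L\subseteq\Lambda(A)^\sharp$. Hence
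\[ \cS(\ux)=\cS(L):=\{\Lambda\mid L\subseteq\Lambda^\sharp\},\qquad Z=\bigcup_{\Lambda\in\cS(L)}\cN_\Lambda. \]
Every $\cN_\Lambda$ is of this form, with $L=\Lambda^\sharp$. If $h$ is integral on $L$, then $L$ lies in a maximal integral lattice. Such a lattice is the dual of a vertex $\Lambda_0$ with $d(\Lambda_0)=0$.
\end{para}

\section{Base case: The open cell of a stratum}

Throughout this section, $V$ is a non-degenerate hermitian space of dimension $2d+1$ over $\F_{p^2}$, and $R\subset V$ is an isotropic subspace of dimension $d$.

\begin{lem}\label{rational}
For $U\in Y(V)$ we have $U\cap R_\F=U^\perp\cap R_\F$, and this subspace is rational.
\end{lem}

\begin{proof}
Put $P=U\cap R_\F$. If $P\not\subseteq U^\perp$, then $U=U^\perp+P$. Since $h(U^\perp,P)=0$ and $h(P,P)=0$, we get $h(U,P)=0$, that is, $\tau P\subseteq U^\perp$. Then $\tau P\subseteq U^\perp\cap R_\F\subsetneq P$, which is impossible. Hence $P\subseteq U^\perp\subseteq U^{\perp\perp}=\tau U$, and so $P\subseteq\tau U\cap R_\F=\tau P$.
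\end{proof}

\begin{lem}\label{opencell}
The open subvariety $\{U\mid U\cap R_\F=0\}$ of $Y(V)$ is isomorphic to $\Omega_d$ over $\F_{p^2}$.
\end{lem}

\begin{proof}
Choose coordinates $(x,c,y)\in\F_{p^2}^d\times\F_{p^2}\times\F_{p^2}^d$ on $V$ in which $R=\{c=0,\ y=0\}$ and
\[ h\big((x,c,y),(x',c',y')\big)=y'^*x+c'^pc+x'^*y. \]
The complements of $R_\F$ form an affine cell of the Grassmannian. They are the graphs $U=\{(\alpha c+\beta y,c,y)\}$, and one finds $U^\perp=\{(-\beta^*y,-\alpha^*y,y)\}$. So $U^\perp\subset U$ if and only if $\beta+\beta^*=\alpha\alpha^*$. These equations define a reduced scheme, because $\beta\mapsto\beta+\beta^*$ is an \'etale isogeny.
\end{proof}

\begin{prop}\label{cellcoh}
The $\Z_\ell$-module $H^i_c(\Omega_d)$ is free, and the only eigenvalue of Frobenius on it is $(-p)^i$. One has $\sum_i\operatorname{rk}H_c^i(\Omega_d)X^i=\omega_d(X)$.
\end{prop}

\begin{proof}
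We may extend the coefficients to the ring of integers of $\Q_\ell(\mu_p)$. The map $\Omega_d\to\A^d$ is a torsor under the $p$-group $\Gamma_d=\{\gamma\mid\gamma+\gamma^*=0\}$ of skew-hermitian matrices over $\F_{p^2}$. So the cohomology is the direct sum of its isotypic parts for the characters of $\Gamma_d$, and these are stable under Frobenius.

The curve $\Omega_1$ is the complement of one point in a smooth projective curve of genus $p(p-1)/2$ with $p^3+1$ points over $\F_{p^2}$. This number attains the Weil bound. Hence $H^1_c(\Omega_1)$ is free of rank $p(p-1)$, with all eigenvalues equal to $-p$. The trivial character of $\Gamma_1$ contributes $H^*_c(\A^1)$. The $p-1$ other characters are permuted transitively by the automorphisms $(\alpha,\beta)\mapsto(c\alpha,c^{p+1}\beta)$ with $c\in\F_{p^2}^\times$. So each of them contributes a free module of rank $p$ in degree one.

Fix a nontrivial character $\psi$ of $\Gamma_1$. The characters of $\Gamma_d$ are the maps $\gamma\mapsto\psi(\operatorname{tr}H\gamma)$, with $H$ a hermitian matrix. Using the action $(\alpha,\beta)\mapsto(g\alpha,g\beta g^*)$ of $GL_d(\F_{p^2})$, we may assume $H=\operatorname{diag}(1,\dots,1,0,\dots,0)$, of rank $k$. The character then factors through the projection $\Gamma_d\to\Gamma_1^d$ to the diagonal entries, and the corresponding quotient of $\Omega_d$ is $\Omega_1^d$. By the K\"unneth formula, the isotypic part is free of rank $p^k$ and lies in degree $2d-k$, with eigenvalue $(-p)^k(p^2)^{d-k}$. Finally, the number of $H$ of rank $k$ is
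\[ \gb{d}{k}\frac{\#GL_k(\F_{p^2})}{\#U_k(\F_p)}=\gb{d}{k}\,p^{k(k-1)/2}\prod_{i=1}^k\big(p^i+(-1)^i\big).\qedhere \]
\end{proof}

\section{The paving}

In this section, we prove Thm.\ \ref{paving}. We fix a \emph{base vertex}, by which we mean a vertex $\Lambda_0$ with $d(\Lambda_0)=0$.

\begin{para}
For a vertex $\Lambda$, we call the length of $(\Lambda+\Lambda_0)/\Lambda_0$ the \emph{level} of $\Lambda$. A vertex of level $k$ lies between $p^k\Lambda_0^\sharp$ and $p^{-k}\Lambda_0$, so there are finitely many of each level. Only $\Lambda_0$ has level zero. Let $R_\Lambda\subset V_\Lambda$ be the image of $\Lambda\cap\Lambda_0^\sharp$, and put
\[ \Lambda^+:=\Lambda+(\Lambda_0\cap p^{-1}\Lambda^\sharp)=(\Lambda+\Lambda_0)\cap p^{-1}\Lambda^\sharp. \]
We call $\Lambda$ \emph{critical} if $\Lambda^+=\Lambda$.
\end{para}

\begin{lem}\label{plus}
Let $\Lambda$ be a vertex.
\begin{enumerate}
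\item $R_\Lambda$ is isotropic of dimension $d(\Lambda)$, and $R_\Lambda^\perp$ is the image of $\Lambda\cap\Lambda_0$.
\item A vertex $\Lambda'\subseteq\Lambda$ has the same level as $\Lambda$ if $(\Lambda'^\sharp/\Lambda^\sharp)\cap R_\Lambda=0$, and smaller level otherwise.
\item Among the vertices which contain $\Lambda$ and have the same level, $\Lambda^+$ is the greatest.
\item If $\Lambda_0$ and $\Lambda$ lie in $\cS(L)$, then so does $\Lambda^+$.
\item The only critical vertex with $d(\Lambda)=0$ is $\Lambda_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The dual of $\Lambda^\sharp+(\Lambda\cap\Lambda_0^\sharp)$ is $\Lambda\cap(\Lambda^\sharp+\Lambda_0)=\Lambda^\sharp+(\Lambda\cap\Lambda_0)$. This gives $R_\Lambda^\perp$. Since $\Lambda_0/\Lambda_0^\sharp$ has length one, $R_\Lambda$ is contained in $R_\Lambda^\perp$ with codimension at most one. The claim follows because $\dim V_\Lambda=2d(\Lambda)+1$.

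(2) We have $\Lambda'+\Lambda_0\subseteq\Lambda+\Lambda_0$, with equality if and only if $\Lambda'+(\Lambda\cap\Lambda_0)=\Lambda$. This says that $\Lambda'/\Lambda^\sharp$ and $R_\Lambda^\perp$ span $V_\Lambda$. Now take orthogonal complements.

(3) The form $ph$ is integral on $\Lambda\times\Lambda$, on $\Lambda_0\times\Lambda_0$ and on $\Lambda\times p^{-1}\Lambda^\sharp$. So it is integral on $\Lambda^+$, which means $p\Lambda^+\subseteq(\Lambda^+)^\sharp$. Also $(\Lambda^+)^\sharp\subseteq\Lambda^\sharp\subseteq\Lambda^+$. Thus $\Lambda^+$ is a vertex, and $\Lambda^++\Lambda_0=\Lambda+\Lambda_0$. Conversely, a vertex $\Lambda'\supseteq\Lambda$ lies in $p^{-1}\Lambda'^\sharp\subseteq p^{-1}\Lambda^\sharp$. If it has the level of $\Lambda$, it also lies in $\Lambda+\Lambda_0$.

(4) We have $(\Lambda^+)^\sharp\supseteq\Lambda^\sharp\cap\Lambda_0^\sharp\supseteq L$.

(5) Let $\Lambda$ be critical with $d(\Lambda)=0$. Then $R_\Lambda=0$, so
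\[ \Lambda_0^\sharp\cap p^{-1}\Lambda^\sharp\subseteq\Lambda_0^\sharp\cap\Lambda\subseteq\Lambda^\sharp. \]
The finite module $\Lambda_0^\sharp/(\Lambda_0^\sharp\cap\Lambda^\sharp)$ therefore has no $p$-torsion and vanishes. Hence $\Lambda\subseteq\Lambda_0$, and so $\Lambda=\Lambda_0$.
\end{proof}

\begin{para}
By (3), two vertices $\Lambda'\subseteq\Lambda$ of the same level satisfy $\Lambda'^+=\Lambda^+$. So $\Lambda^+$ is always critical. For critical $\Lambda$, the equality $\Lambda'^+=\Lambda$ holds exactly when $\Lambda'$ is contained in $\Lambda$ and has the same level. We define the \emph{cell} of a critical vertex $\Lambda$ to be
\[ \cC_\Lambda:=\bigcup_{\Lambda'^+=\Lambda}\cN^\circ_{\Lambda'}. \]
Its level is the level of $\Lambda$. The cells form a partition of $\cN_\red$.
\end{para}

\begin{prop}\label{cells}
For critical $\Lambda$, the cell $\cC_\Lambda$ is the open subvariety of $\cN_\Lambda=Y(V_\Lambda)$ given by $U\cap(R_\Lambda)_\F=0$. Thus $\cC_\Lambda\cong\Omega_{d(\Lambda)}$. The boundary $\cN_\Lambda\setminus\cC_\Lambda$ is contained in the union of the cells of smaller level. If $\Lambda_0\in\cS(L)$, then $Z$ is the union of the cells of the critical vertices in $\cS(L)$.
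\end{prop}

\begin{proof}
Let $A\in\cN_\Lambda(\F)$ and $U=A/\Lambda_W^\sharp$. Then $(\Lambda(A)^\sharp/\Lambda^\sharp)_\F=\bigcap_i\tau^iU^\perp$. By Lemma \ref{rational}, this subspace meets $(R_\Lambda)_\F$ in $U\cap(R_\Lambda)_\F$. The claims on the cell and its boundary now follow from Lemmas \ref{plus}(2) and \ref{opencell}. The last claim follows from Lemma \ref{plus}(4).
\end{proof}

\begin{para}\label{order}
We can now prove Thm.\ \ref{paving}. Choose $\Lambda_0\in\cS(L)$, and list the critical vertices of $\cS(L)$ as $\Lambda_0,\Lambda_1,\dots$ by non-decreasing level. By Prop.\ \ref{cells},
\[ Z_k:=\cN_{\Lambda_0}\cup\dots\cup\cN_{\Lambda_k}=\cC_{\Lambda_0}\sqcup\dots\sqcup\cC_{\Lambda_k}, \]
and these subvarieties exhaust $Z$. They are projective, because their components are projective and the determinant of the Hodge bundle is ample on each of them. Lemma \ref{plus}(5) gives $d_k:=d(\Lambda_k)\geq1$ for $k\geq1$.\qed
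\end{para}

\section{Cohomology}

The aim of this section is to prove Thm.\ \ref{main}. We first treat finite unions of cells and then pass to the limit.

\begin{lem}\label{exact}
Fix a base vertex, and let $B$ be a locally closed finite union of cells. Then $H^i_c(B)$ is free, and the only eigenvalue of Frobenius on it is $(-p)^i$. If $B'\subseteq B$ is a closed union of cells, the sequence
\[ 0\to H^i_c(B\setminus B')\to H^i_c(B)\to H^i_c(B')\to0 \]
is exact.
\end{lem}

\begin{proof}
Suppose that the first assertion holds for $B'$ and $B\setminus B'$. The boundary map $H^i_c(B')\to H^{i+1}_c(B\setminus B')$ is then an equivariant map between free modules without a common eigenvalue, so it vanishes. This gives the exact sequence, and the first assertion for $B$. By Prop.\ \ref{cells}, a cell of maximal level in $B$ is open in $B$. The lemma therefore follows from Prop.\ \ref{cellcoh} by induction on the number of cells.
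\end{proof}

Call a nonempty closed subvariety $B\subseteq\cN_\red$ \emph{paved} if it is a finite union of cells for some base vertex. Put
\[ \cS_B:=\{\Lambda\mid\cN_\Lambda\subseteq B\},\qquad G^i(B):=\varprojlim_{\Lambda\in\cS_B}H^i(\cN_\Lambda). \]

\begin{prop}\label{glue}
If $B$ is paved, then $H^i(B)\to G^i(B)$ is bijective and $\cS_B$ is contractible.
\end{prop}

\begin{proof}
We use induction on $\#\cS_B$, for all base vertices at once. Let $\cC_\Lambda$ be a cell of maximal level in $B$. If $B=\cN_\Lambda$, then $\cS_B$ has a greatest element and both claims are clear. Otherwise $B':=B\setminus\cC_\Lambda$ is paved, and $\Lambda\neq\Lambda_0$, so that $d(\Lambda)\geq1$. We have
\[ B=B'\cup\cN_\Lambda,\qquad D:=B'\cap\cN_\Lambda=\cN_\Lambda\setminus\cC_\Lambda\neq\emptyset. \]

We claim that $D$ is paved as well. Take as a new base vertex the vertex $\Lambda_0'\subset\Lambda$ with $\Lambda_0'^\sharp/\Lambda^\sharp=R_\Lambda$. For this base vertex, $\cN_\Lambda$ is a union of cells, by Prop.\ \ref{cells} with $L=\Lambda^\sharp$. The vertex $\Lambda$ is still critical, and $R_\Lambda$ is unchanged. So $\cC_\Lambda$ is still a cell, which proves the claim.

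By Lemma \ref{exact}, $H^i(\cN_\Lambda)\to H^i(D)$ is surjective for all $i$. The Mayer-Vietoris sequence thus gives
\[ H^i(B)=H^i(B')\times_{H^i(D)}H^i(\cN_\Lambda). \]
The complex $\cS_B$ is the union of $\cS_{B'}$ and $\cS_{\cN_\Lambda}$, which intersect in $\cS_D$. So the same formula holds for $G^i$. The induction hypothesis applies to $B'$, $\cN_\Lambda$ and $D$, and yields the bijectivity. It also shows that $\cS_B$ is the union of two contractible subcomplexes with contractible intersection.
\end{proof}

\begin{para}
We now prove Thm.\ \ref{main}. Every $Z_k$ lies in a quasi-compact open subset of $Z$. Conversely, a quasi-compact open subset meets only finitely many strata, so it lies in some $Z_k$. The cohomology groups of all these schemes with coefficients in $\Z/\ell^s$ are finite, so no $\varprojlim^1$-terms occur. Hence
\[ H^i(Z)=\varprojlim_kH^i(Z_k). \]
Since $\cS(\ux)$ is the increasing union of the $\cS_{Z_k}$, parts (2) and (4) follow from Prop.\ \ref{glue}.

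By Lemma \ref{exact}, each map $H^i(Z_k)\to H^i(Z_{k-1})$ is a split surjection with kernel $H^i_c(\Omega_{d_k})$. This gives the product decomposition in (1) and the absence of torsion. By the main theorem of \cite{mu}, Frobenius acts on $H^i(\cN_\Lambda,\overline{\Q}_\ell)$ as the scalar $(-p)^i$. The same then holds on the torsion free module $H^i(\cN_\Lambda)$, and by (2) on $H^i(Z)$.

For (3), we may assume that $Z':=\cZ(\ux,\underline y)_\red$ is nonempty, and choose the base vertex in $\cS(\ux,\underline y)$. Then both $Z$ and $Z'$ are unions of cells. By Lemma \ref{exact}, the maps $H^i(Z_k)\to H^i(Z_k\cap Z')$ are surjective. These groups are compact, so surjectivity is preserved in the limit.\qed
\end{para}

\section{Counting the cells}

In this section, we prove Thm.\ \ref{betti}. Thus $L$ has rank $n$, and $\cS(L)$ is finite. Put $P(X)=\sum_ib_iX^i$. The equality $P=\sum_jc_j\omega_j$ follows from Thm.\ \ref{main}(1) and Prop.\ \ref{cellcoh}. For the other expression we count the points of an open stratum. This count is a special case of Lusztig's results on Coxeter varieties (\cite{lu}, Sect.\ 6), and we include a short proof.

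\begin{lem}\label{nopoints}
The variety $\cN_\Lambda^\circ$ has no points over $\F_{p^{2s}}$ for $1\leq s\leq2d(\Lambda)$.
\end{lem}

\begin{proof}
Put $d=d(\Lambda)\geq1$, and let $U\in Y(V_\Lambda)$ be a point of $\cN^\circ_\Lambda$. The $\tau^iU$ span $(V_\Lambda)_\F$, so $B:=U^\perp$ contains no nonzero rational subspace. Therefore $B+\tau B=\tau U$, and $B\cap\tau B$ has codimension one in $B$. It follows that $B':=\bigcap_{i=0}^{d-1}\tau^{-i}B$ is nonzero, and that $B'\cap\tau^{-d}B$ has codimension at most one in $B'$.

If $y\neq0$ and $y,\tau y,\dots,\tau^jy$ lie in $B$, then they are independent, since otherwise they would span a rational subspace. Hence $B'\cap\tau^{-d}B=0$, so $B'$ is a line $\F y$, and $y,\dots,\tau^{d-1}y$ is a basis of $B$. In particular the $\tau^iy$ span $(V_\Lambda)_\F$. If $\tau^sU=U$, then $\tau^sB'=B'$, and so $s\geq2d+1$.
\end{proof}

\begin{para}
By Thm.\ \ref{main}(1) and the trace formula,
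\[ \#Z(\F_{p^{2s}})=P(-(-p)^s)\qquad(s\geq1). \]
Apply this to the closed strata. By induction on $d=d(\Lambda)$, we get $\#\cN_\Lambda^\circ(\F_{p^{2s}})=Q_d(-(-p)^s)$ for a monic polynomial $Q_d$ of degree $2d$. Lemma \ref{nopoints} forces $Q_d(X)=\prod_{i=1}^{2d}(X+(-p)^i)$. Summing over the strata of $Z$ gives the first formula of Thm.\ \ref{betti}. It remains to prove \eqref{closed}.
\end{para}

The lattice $L$ has an orthogonal basis with norms $p^{a_1},\dots,p^{a_n}$ (\cite{jac}, Sect.\ 7). We order $a=(a_1,\dots,a_n)$ decreasingly, and put $a_2=0$ if $n=1$. The sum $|a|=\sum a_i$ is odd. Let $s_i(a)$ be the number of $\Lambda\in\cS(L)$ with $d(\Lambda)=i$.

\begin{lem}\label{triangular}
One has $p^{(i+1)^2}s_i(a)=\sum_j\gb{j}{i}\,p^{(j+1)^2}c_j$. In particular $c_j=c_j(a)$ depends only on $a$.
\end{lem}

\begin{proof}
We count the strata of dimension $i$ in a cell of dimension $j$. By Lemma \ref{plus}(2), they correspond to the isotropic subspaces $I$ of dimension $k=j-i$ with $I\cap R=0$, in a space of dimension $2j+1$. As $R^\perp/R$ is anisotropic, we also have $I\cap R^\perp=0$. In the coordinates of Lemma \ref{opencell}, $I$ is therefore the graph of a linear map $y\mapsto(x(y),c(y))$ on a $k$-dimensional subspace $I'\subseteq\F_{p^2}^j$.

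The linear form $c$ can be chosen in $p^{2k}$ ways. Isotropy then prescribes the hermitian form $y'^*x(y)+x(y')^*y$ on $I'$. Every hermitian form arises in this way, which leaves $p^{2kj-k^2}$ choices for $x$. The total is $\gb{j}{i}p^{(j+1)^2-(i+1)^2}$.
\end{proof}

The next recursion is analogous to the induction formulas for representation densities used in \cite{ter} and \cite{lz}. We put $c_{-1}=s_{-1}=0$.

\begin{prop}\label{recursion}
Let $r=a_1$.
\begin{enumerate}
\item If $r>a_2$ and $r\geq2$, then $c_j(a)=c_j(r-2,a_2,\dots,a_n)$.
\item If $r=a_2$, put $a^\flat=(a_3,\dots,a_n)$ and $\tilde a=(r-1,r-1,a_3,\dots,a_n)$. Then
\[ c_j(a)=c_j(\tilde a)+p^{|a|-r-2j}c_{j-1}(a^\flat). \]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $x$ be the basis vector of norm $p^r$, and let $\Lambda\in\cS(L)$. It suffices to show that $p^{-1}x\in\Lambda^\sharp$. If not, then $\Lambda\subseteq L^\sharp$ contains a vector with $x$-coordinate $p^{-r}$. Multiplying it by $p^{r-1}$, we obtain $p^{-1}x\in p\Lambda+L\subseteq\Lambda^\sharp$, a contradiction.

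(2) Here $r\geq1$. We can write $L$ as an orthogonal sum $(Oe\oplus Op^rf)\oplus L^\flat$, where $e$ and $f$ are isotropic, $h(e,f)=1$, and $L^\flat$ has invariants $a^\flat$. The lattice $\tilde L=L+Op^{-1}e$ has invariants $\tilde a$. We count the set $\cS(L)\setminus\cS(\tilde L)$.

For $w\in L^\flat\otimes\Q$ and $z\in\Q_{p^2}$ with $z+z^\sigma=-h(w,w)$, consider the isometry
\[ u:\quad e\mapsto e,\qquad v\mapsto v-h(v,w)e\quad(v\in L^\flat),\qquad f\mapsto f+w+ze. \]
These isometries form a Heisenberg group. Let $G$ be the stabilizer of $L$ in it. Since $p^r(L^\flat)^\sharp\subseteq L^\flat$, the group $G$ is defined by $w\in(L^\flat)^\sharp$ and $z\in p^{-r}O$, or equivalently by $uf\in L^\sharp$. For $\Lambda^\flat\in\cS(L^\flat)$ and $\eta\in\{0,1\}$, the lattice
\begin{equation}\label{rep}
Op^{-\eta}e\oplus Of\oplus\Lambda^\flat
\end{equation}
is a vertex in $\cS(L)\setminus\cS(\tilde L)$, with $d=d(\Lambda^\flat)+\eta$.

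We claim that these vertices form a system of representatives for the $G$-orbits. Let $\Lambda\in\cS(L)\setminus\cS(\tilde L)$. Then $h(\Lambda,e)=O$, so $h(\Lambda^\sharp,e)=p^\eta O$ with $\eta\in\{0,1\}$. The lattice $\Lambda\cap p^{-\eta}\Lambda^\sharp$ contains $p^{-\eta}e$ and a vector $f'$ with $h(f',e)=1$. Since $h(f',f')\in p^{-\eta}\Z_p$, we can make $f'$ isotropic by adding an element of $Op^{-\eta}e$. Then $Op^{-\eta}e\oplus Of'$ is an orthogonal summand of $\Lambda$. As $f'\in L^\sharp$, we have $f'=uf$ for some $u\in G$, and $u^{-1}\Lambda$ has the form \eqref{rep}. Both $\eta$ and $\Lambda^\flat$ depend only on the orbit, the latter being the image of $\Lambda\cap e^\perp$ in $e^\perp/\Q_{p^2}e$. This proves the claim.

The stabilizer of \eqref{rep} is given by $z\in p^{-\eta}O$, together with $w\in(\Lambda^\flat)^\sharp$ if $\eta=0$ and $w\in\Lambda^\flat$ if $\eta=1$. With $t=2d(\Lambda^\flat)+1$, the orbit thus has $p^{|a^\flat|+t}p^r$ elements in the first case and $p^{|a^\flat|-t}p^{r-1}$ in the second. Hence
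\[ s_i(a)-s_i(\tilde a)=p^{|a|-r}\big(p^{2i+1}s_i(a^\flat)+p^{-2i}s_{i-1}(a^\flat)\big). \]
Multiply by $p^{(i+1)^2}$, and use Lemma \ref{triangular} and the identity $p^{2i}\gb{j-1}{i}+\gb{j-1}{i-1}=\gb{j}{i}$. We get
\[ \sum_j\gb{j}{i}p^{(j+1)^2}\big(c_j(a)-c_j(\tilde a)\big)=p^{|a|-r+1}\sum_j\gb{j}{i}p^{j^2}c_{j-1}(a^\flat) \]
for all $i$. The matrix of the $\gb{j}{i}$ is unitriangular, so (2) follows.
\end{proof}

\begin{para}
We prove \eqref{closed} by induction on $|a|$. For $a=(1,0,\dots,0)$, the cycle is a point and all $\nu_k$ vanish, so the formula holds. Every other $a$ falls under one case of Prop.\ \ref{recursion}. It is thus enough to check that the right hand side $c'_j(a)$ of \eqref{closed} satisfies the same recursions.

In case (1), only $n_r$ changes, from $1$ to $0$. So the $\nu_k$ are unchanged. The number $\varepsilon_r$ does not matter, because $\mu_r\leq\nu_r=0$.

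In case (2), the $\varepsilon_k$ are the same for $a$, $\tilde a$ and $a^\flat$, and $\nu_k=0$ for $k>r$. Passing to $\tilde a$ lowers $\nu_r$ by one. Passing to $a^\flat$ lowers each of $\nu_1,\dots,\nu_r$ by one. The only factor in \eqref{closed} which involves $\nu_r$ is
\[ \gb{\nu_r}{\mu_r}=\gb{\nu_r-1}{\mu_r}+p^{2(\nu_r-\mu_r)}\gb{\nu_r-1}{\mu_r-1}. \]
The first summands add up to $c_j'(\tilde a)$. In the second we have $\mu_r\geq1$, and we lower each of $\mu_1,\dots,\mu_r$ by one. This gives the general term of $c'_{j-1}(a^\flat)$, multiplied by $p$ to the power
\begin{multline*}
2(\nu_r-\mu_r)+\sum_{k=1}^{r-1}\big(2\mu_{k+1}-1+2\nu_k-2\mu_k+2\varepsilon_{k+1}\big)\\
=1+2\sum_{k\geq1}\nu_k+2\sum_{k\geq2}\varepsilon_k-r-2j.
\end{multline*}
Since $|a|=\sum_{k\geq1}(n_k+n_{k+1})$ and $\varepsilon_1=1$, this exponent equals $|a|-r-2j$. The proof of Thm.\ \ref{betti} is complete.\qed
\end{para}

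\begin{expl}
For $a=(3,3,3)$ we get $c_1=1+p+p^4$. Indeed, $Z$ consists of one curve and the $p(p^3+1)$ other curves meeting it. For $a=(2,2,2,2,1)$, the cycle is a surface with $c_1=(p^2+1)(p^3+1)$ and $c_2=(p+1)(p^3+1)$. Its Betti numbers $b_0,\dots,b_4$ are
\[ 1,\quad p(p-1)c_1,\quad c_1+p^3(p-1)(p^2+1)c_2,\quad p(p-1)(p^2+1)c_2,\quad c_2. \]
\end{expl}

\begin{remark}
By \eqref{closed}, $Z$ has dimension $\nu_1$. Being equidimensional, it has $c_{\nu_1}$ irreducible components. This number is $1$ exactly when $\nu_2=0$, that is, when $\max(n_2,n_3)\leq1$. This is the criterion of \cite{kr}, Thm.\ 1.1(iii). Also $b_1=p(p-1)c_1$ is positive as soon as $\dim Z>0$. So $Z$, unlike $\cS(\ux)$, is then not simply connected.
\end{remark}

\begin{remark}
By \cite{lz}, the intersection number of $\cZ(x_1),\dots,\cZ(x_n)$ is the sum of $\prod_{i=1}^{t(L')-1}(1-(-p)^i)$ over all integral lattices $L'\supseteq L$, where $t(L')$ is the minimal number of generators of $L'^\sharp/L'$. Thm.\ \ref{betti} shows that the Euler characteristic $P(-1)$ of $Z$ is the part of this sum in which $L'^\sharp$ is a vertex.
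\end{remark}

\section{The local structure}

Finally we prove Thm.\ \ref{lci}. We first show that $\cA_r$ is a complete intersection, and then construct coordinates in which all strata through a given point are linear. The polynomials $f_j$ below, and their relation to the Moore determinant, are classical in the invariant theory of finite unitary groups (cf.\ \cite{ck}).

\begin{prop}\label{arrangement}
The reduced scheme $\cA_r$ is a complete intersection in $\A^r$, of dimension $\lfloor r/2\rfloor$.
\end{prop}

\begin{proof}
Let $k=\lfloor r/2\rfloor$. We may assume $k\geq1$. Put
\[ f_j(x)=h(x,\tau^{j-1}x)=\sum_ix_i^{1+p^{2j-1}}, \]
and let $K\supseteq\cA_r$ be the subscheme defined by $f_1,\dots,f_k$. We have
\begin{equation}\label{gram}
h(\tau^ax,\tau^bx)=\begin{cases}f_{b-a+1}(x)^{p^{2a}}&\text{if }a\leq b,\\ f_{a-b}(x)^{p^{2b+1}}&\text{if }a>b.\end{cases}
\end{equation}
So for $x\in K$ the span $J$ of $x,\dots,\tau^{k-1}x$ is isotropic. If $\dim J<k$, then $J$ is rational, and such points form a set of dimension at most $k-1$. If $\dim J=k$, the differentials $df_j=h(dx,\tau^{j-1}x)$ are independent at $x$. Hence $K$ is a reduced complete intersection of dimension $r-k$, whose singular locus has dimension at most $k-1$.

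If $r=2k$ and $\dim J=k$, then $J=J^\perp$, so $J$ is again rational. Thus $K=\cA_r$ in this case.

Let $r=2k+1$. Then $K$ is normal by Serre's criterion. As it is a cone, it is integral. Put $f=f_{k+1}$. At a zero of $f$ on $K$, the vectors $x,\dots,\tau^kx$ span an isotropic subspace. So they are dependent, and their span is rational. Hence the zero set of $f$ on $K$ is $\cA_r$.

Let $\Delta=\det(x,\tau x,\dots,\tau^{2k}x)$. The matrix \eqref{gram}, with $0\leq a,b\leq2k$, has determinant $\Delta^{p+1}$. On $K$ its entries vanish for $-k\leq b-a<k$. So the block $a\leq k$, $b<k$ is zero, and the two adjacent square blocks are triangular. We obtain
\[ \Delta^{p+1}=\pm f^{1+p+\dots+p^{2k}}\quad\text{on }K. \]
The rational function $g=\Delta/f^{p+p^3+\dots+p^{2k-1}}$ therefore satisfies $g^{p+1}=\pm f$. By normality it is regular on $K$, so it lifts to a homogeneous polynomial of degree $(p^{2k+1}+1)/(p+1)$. The complete intersection defined by $f_1,\dots,f_k,g$ has support $\cA_r$ and degree $\prod_{j=1}^k(p^{2j+1}+1)$. This is the number of maximal isotropic subspaces of $\F_{p^2}^{2k+1}$, that is, of components of $\cA_r$. So this complete intersection is generically reduced, and hence reduced.
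\end{proof}

\begin{para}\label{form}
Let $\D=\D_0\oplus\D_1$ be the vector bundle on $\cN_\red$ given by the covariant Dieudonn\'e crystal of the universal $p$-divisible group \cite{me}. Its fibre at a point is $M/pM$. The pieces $\Fil_0\subset\D_0$ and $\Fil_1\subset\D_1$ of the Hodge filtration have ranks $n-1$ and $1$, and each is the annihilator of the other. On $\D_1$ we consider the form
\[ b(u,v):=\langle u,Fv\rangle, \]
which is linear in $u$ and $p$-linear in $v$.

At a point $A$, the map $F$ gives a semilinear bijection $M_1/pM_1\to A^\sharp/pA^\sharp$, and $b(u,v)^p=\delta h(Fu,Fv)$. The right and the left kernel of $h$ on $A^\sharp/pA^\sharp$ are the lines $pA/pA^\sharp$ and $p\tau A/pA^\sharp$. So the right kernel of $b$ is $\Fil_1$. Since $\cN_\red$ is reduced, the left kernel is a line subbundle $\mathcal K$.

For a vertex $\Lambda$ with $A\subseteq\Lambda_W$, put
\[ P_\Lambda:=F\Lambda_W/pM_1\subseteq M_1/pM_1. \]
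This is the annihilator of $\Lambda_W^\sharp/pA$, and it has dimension $d(\Lambda)+1$. The map $F$ carries it to $p\Lambda_W/pA^\sharp$, whose left and right orthogonals are both $\Lambda_W^\sharp/pA^\sharp$. Hence $P_\Lambda$ is isotropic for $b$, contains both kernels, and has equal left and right orthogonals.
\end{para}

\begin{prop}\label{linear}
Let $z\in\cN(\F)$, and let $E\subset\D_1(z)$ be a hyperplane containing neither kernel of $b$. There is a closed immersion of the completion of $\cN_\red$ at $z$ into the completion of the affine space $E$ at $0$, which identifies each $\cN_\Lambda$ through $z$ with the linear subspace $J_\Lambda:=P_\Lambda\cap E$.
\end{prop}

\begin{proof}
Let $S_1$ be the first infinitesimal neighbourhood of $z$ in $\cN_\red$. The crystal structure identifies $\D|_{S_1}$ with $\D(z)\otimes\mathcal O_{S_1}$, compatibly with $F$ and $\langle\,,\rangle$. So $b$ and $\mathcal K$ are constant on $S_1$. On a neighbourhood $S$ of $z$, choose a generator $e$ of $\mathcal K$ which is constant on $S_1$, and a subbundle $\mathcal E\subset\D_1$ extending $E\otimes\mathcal O_{S_1}$. After shrinking $S$, we have
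\[ \D_1=\mathcal E\oplus\mathcal K=\mathcal E\oplus\Fil_1, \]
so $b$ is non-degenerate on $\mathcal E$. By Lang's theorem, the map $g\mapsto g^*g$ on $GL_{n-1}$ is \'etale and surjective. After passing to an \'etale neighbourhood, we may thus choose an orthonormal basis of $\mathcal E$. It is constant on $S_1$, by the uniqueness of \'etale lifts. It identifies every fibre of $\mathcal E$ with $E$, and $E$ with the standard hermitian space $\F^{n-1}$. There is a unique section $\theta$ of $\mathcal E$ such that $e+\theta$ generates $\Fil_1$. We view it as a morphism $\theta:S\to E$.

We first show that $\theta$ maps $S$ into $\cA_{n-1}$. Let $s\in S(\F)$ lie on $\cN_\Lambda$. Let $P$ be the subspace $P_\Lambda$ at $s$, and put $J=P\cap\mathcal E(s)$. Then $\theta(s)\in J$, and
\[ P=J\oplus\mathcal K(s)=J\oplus\Fil_1(s). \]
By \ref{form}, $J$ is isotropic, and its left and right orthogonals in $\mathcal E(s)$ agree. So $J=J^{\perp\perp}$ is rational, as required.

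Next we compute tangent spaces. By Grothendieck-Messing theory \cite{me}, a tangent vector at $z$ is determined by the corresponding lift of $\Fil_1(z)$ to $\D_1(z)\otimes\F[\epsilon]$. So $d\theta$ is injective at $z$, and $\theta$ induces a closed immersion of completions. Suppose that $z\in\cN_\Lambda$. Since $\cN_\Lambda$ is reduced, every $x\in\Lambda^\sharp$ defines a homomorphism over $\cN_\Lambda$. The degree zero part of the Dieudonn\'e module of $\overline{\mathbb Y}$ lies in the Hodge filtration. So along a tangent vector of $\cN_\Lambda$, the constant section $x$ lies in $\Fil_0$. Hence $\Fil_1$ lies in $P_\Lambda\otimes\F[\epsilon]$. This gives $d\theta(T_z\cN_\Lambda)\subseteq J_\Lambda$. Both sides have dimension $d(\Lambda)$, so they are equal.

If $d(\Lambda)=\lfloor(n-1)/2\rfloor$, the completion of $\cN_\Lambda$ is integral and has the dimension of $\cA_{n-1}$. So $\theta$ identifies it with the completion of one of the linear components of $\cA_{n-1}$. Comparing tangent spaces shows that this component is $J_\Lambda$. An arbitrary vertex $\Lambda$ is the intersection of the maximal vertices containing it, because the maximal isotropic subspaces of $V'_\Lambda$ intersect in zero. So the completion of $\cN_\Lambda$ maps into that of $J_\Lambda$, and the two are equal for reasons of dimension. Finally, $\theta(z)$ lies in all the $J_\Lambda$, and we translate it to the origin.
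\end{proof}

\begin{para}
We now prove Thm.\ \ref{lci}. Let $z\in Z(\F)$ lie in $\cN^\circ_\Lambda$, and let $\overline L\subseteq V'_\Lambda$ be the image of $L$. The form on $\overline L$ has rank $\rho$. Let $s$ be the dimension of its radical, and put $k=d(\Lambda)+s$. Then $\overline L^\perp$ has the same radical, and its form has rank
\[ r=\dim V'_\Lambda-\rho-2s=n-1-\rho-2k. \]

The closed strata of $Z$ through $z$ are the $\cN_{\Lambda'}$ with $\Lambda\subseteq\Lambda'\in\cS(L)$. They correspond to the isotropic subspaces $p\Lambda'/p\Lambda$ of $\overline L^\perp$. Over $\F$, the union of these subspaces is $\A^s\times\cA_r$. By Prop.\ \ref{linear}, the completion of $Z$ at $z$ is the completion of the reduced union of the $J_{\Lambda'}$. All of these contain $J_\Lambda\cong\A^{d(\Lambda)}$. The semilinear bijection
\[ E/J_\Lambda=\D_1(z)/P_\Lambda\xrightarrow{\ F\ }A^\sharp/p\Lambda_W, \]
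where $A$ is the lattice of $z$, carries $J_{\Lambda'}/J_\Lambda$ to $(p\Lambda'/p\Lambda)_\F$. Since $\A^s\times\cA_r$ is defined over $\F_p$, it is isomorphic to its Frobenius twist. So the union of the $J_{\Lambda'}$ is isomorphic to $\A^k\times\cA_r$.

By Prop.\ \ref{arrangement}, $Z$ is a local complete intersection of pure dimension $\lfloor(n-1-\rho)/2\rfloor$. In particular it is Cohen-Macaulay, and it is connected by Thm.\ \ref{main}. By Hartshorne's theorem \cite{ha}, a connected locally noetherian Cohen-Macaulay scheme cannot be disconnected by removing a closed subset of codimension at least two. This completes the proof.\qed
\end{para}

\end{document}
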